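\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\EE{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\GL{\mathrm{GL}}
\def\Tr{\mathrm{Tr}}
\def\id{\mathrm{id}}

\title{The Hardy--Pisot problem for semigroups of positive exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hardy and Pisot asked whether $\lambda\theta^n$ can tend to zero modulo one when $\theta>1$ is transcendental and $\lambda\neq0$. We solve the corresponding problem, with no assumption on the rate of convergence, when the powers of $\theta$ are replaced by any multiplicative semigroup having at least $X^c$ elements up to $X$. We also treat irreducible matrix semigroups of exponential growth. The original cyclic case remains open. Towards it we show that, unless $\theta$ is a Pisot or Salem number, at most $X^{O(\delta\log(1/\delta))}$ multipliers $|\lambda|\le X$ keep their whole orbit within a small distance $\delta$ of the integers. The proofs rest on an entropy inequality, of optimal order, for sums of dilates by large powers of a transcendental number.
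\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

Writing $\|x\|$ for the distance from $x$ to the nearest integer, our main result is this.

\begin{theorem}\label{main}
Let $S\subset(1,\infty)$ be closed under multiplication, and suppose that its \emph{exponent}
$$
\alpha(S):=\limsup_{X\to\infty}\frac{\log\#\{s\in S: s\le X\}}{\log X}
$$
is positive. Let $\lambda\neq0$ be real. Then $\|\lambda s\|\to0$ as $s\to\infty$ in $S$ if and only if there is a number field $F\subset\R$ containing $\lambda$ such that:
\begin{enumerate}
\item[(i)] every $s\in S$ is a Pisot number with $\Q(s)=F$;
\item[(ii)] $\sigma(s)\to0$ as $s\to\infty$ in $S$, for every embedding $\sigma\neq\id$ of $F$ into $\C$;
\item[(iii)] $\Tr_{F/\Q}(\lambda s)\in\Z$ for all sufficiently large $s\in S$.
\end{enumerate}
\end{theorem}

Recall that an algebraic integer $\theta>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed disc and at least one lies on the circle. The substance of Theorem~\ref{main} is that $S$ cannot contain a transcendental number.

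For the cyclic semigroup $S=\{\theta^n\}$, the same assertion is the problem of Hardy~\cite{Hardy} and Pisot~\cite{Pisot}. It is the first open problem in the lists of Salem~\cite{Salem} and of Bugeaud~\cite[Chapter~10]{Bugeaud}; see Nguyen~\cite{Nguyen} for its present status. The answer is known when $\theta$ is assumed to be algebraic~\cite{Hardy,Pisot,Vij}, a line of work continued in~\cite{CYZ}. It is also known when the convergence is fast enough: if it is exponential~\cite{Thue,Hardy}, if $\sum\|\lambda\theta^n\|^2<\infty$~\cite{Pisot}, or if $\|\lambda\theta^n\|=o(n^{-1/2})$. We refer to~\cite[Chapter~5]{Bertin} and~\cite[Chapter~2]{Bugeaud} for these criteria and their history. The question for larger semigroups, in the language of completely multiplicative functions, was taken up by K\'atai and Kov\'acs~\cite{KK}.

\emph{A cyclic semigroup has exponent zero, and we do not solve the cyclic problem.} What we prove for a single base is that its solutions are very sparse. For $\theta>1$ and $\delta>0$, put
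$$
E_\theta(\delta):=\{x\in\R:\|x\theta^n\|\le\delta\text{ for all }n\ge0\},\qquad
N_\theta(\delta,X):=\#\big(E_\theta(\delta)\cap[-X,X]\big).
$$

\begin{theorem}\label{count}
Let $\theta>1$ be real.
\begin{enumerate}
\item[(a)] If $\theta$ is neither a Pisot nor a Salem number, there is a constant $C=C(\theta)$ such that
$$
N_\theta(\delta,X)\le X^{C\delta\log(1/\delta)}\qquad\text{for all }X\ge3\text{ and }0<\delta<\frac1{2(\theta+1)}.
$$
\item[(b)] If $\theta$ is transcendental, there is a constant $c=c(\theta)>0$ such that
$$
N_\theta(\delta,X)\ll_\theta X^{1-c}\qquad\text{for all }X\ge3\text{ and }0<\delta<\frac1{4(\theta+1)}.
$$
\end{enumerate}
\end{theorem}

The closest earlier result is Meyer's theorem~\cite{Meyer} that $E_\theta(\delta)$ is relatively dense in $\R$ for every $\delta>0$ exactly when $\theta$ is a Pisot or Salem number. Part~(a) draws the same conclusion from only $X^{\varepsilon}$ points up to $X$, for any $\varepsilon>0$ independent of $\delta$. For transcendental $\theta$, Weyl's equidistribution theorem gives the bound $o(X)$ in these ranges, and we know of no earlier power saving valid for every such $\theta$. For the rational base $3/2$, power savings in a related problem go back to Mahler~\cite{Mahler} and Flatto~\cite{Flatto}. Theorem~\ref{count} requires no Diophantine condition, and it applies in particular to Liouville numbers.

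Two examples show what these statements have to allow for. First, let $F\subset\R$ be a number field of degree $d\ge2$, and let $0<\kappa<1/(d-1)$. The algebraic integers $s>1$ of $F$ with $|\sigma(s)|\le s^{-\kappa}$ for all $\sigma\ne\id$ form a semigroup on which $\|s\|\to0$. Its exponent is at least $1-(d-1)\kappa$, by Minkowski's pigeonhole argument. So every real number field occurs in Theorem~\ref{main}. Second, following Tijdeman~\cite{Tijdeman}, take any integer $a_0$ and let $a_{n+1}$ be an integer nearest to $\theta a_n$. The limit $x$ of $a_n\theta^{-n}$ satisfies $|x\theta^n-a_n|\le1/(2(\theta-1))$ for all $n$. Hence part~(b) is false at $\delta=1/(2(\theta-1))$, and for large $\theta$ its range is within a factor $2+o(1)$ of the best possible.

In \S~\ref{matrices} we extend the result to matrix semigroups. There the required abundance of elements is already provided by finitely many generators.

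\subsection{An outline of the method}

\subsubsection{The gap principle}
A nonzero element of $E_\theta(\delta)$ cannot be small, because its orbit would have to cross the interval between $\delta$ and $1-\delta$ in steps of ratio $\theta$. Thus $N_\theta(\delta,X)\ll X$ for small $\delta$. On the other hand, solutions generate more solutions:
\begin{equation}\label{closure}
\theta^{j_1}E_\theta(\delta)+\cdots+\theta^{j_R}E_\theta(\delta)\subset E_\theta(R\delta)\qquad(j_1,\ldots,j_R\ge0).
\end{equation}
The idea of playing these two facts against each other by the box principle is due to Thue~\cite{Thue} and Pisot~\cite{Pisot}. Starting from a single orbit, one needs $R\gg\log X$ summands to produce more than $X$ sums. This is why the argument has always called for a rate of convergence.

\subsubsection{Few summands and large dilations}
Without a rate, $R$ has to stay bounded. We therefore need a set $A$ of $X^{\varepsilon}$ numbers to expand to a large power of $X$ after boundedly many additions. A fixed list of dilations cannot do this. Conlon and Lim~\cite{CL} proved that $|A+\theta A|\ge e^{c\sqrt{\log|A|}}|A|$ for transcendental $\theta$, and examples of Konyagin and \L aba~\cite{KL} show that this subpolynomial gain is all there is. We let the exponents $j_r$ range up to $J\asymp\log X$. This enlarges the numbers by only $\theta^J$. Theorem~\ref{dilation} shows that it can raise the number of sums to $e^{KJ}$, for any prescribed $K$.

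To prove this, we expand the elements of $A$ as formal Laurent series in $\theta$ and reveal their coefficients one at a time. If a typical element has few unpredictable coefficients, then random shifts keep those of different summands apart, and the entropies nearly add. If it has many, then the shifts pile them up, and an anticoncentration inequality gains a large entropy at each position. The scale-by-scale accounting of entropy follows Hochman~\cite{Hochman}. The dichotomy is akin to the one between shallow and binary coordinate trees in the work of P\'alv\"olgyi and Zhelezov~\cite{PZ}; see also~\cite{GMT}.

\begin{remark}[Notation]
Logarithms are natural. Random variables take finitely many values, and $H(\cdot)$ is Shannon entropy. We write $|P|_1$ for the sum of the absolute values of the coefficients of a polynomial $P$. The notations $f\ll g$ and $f=O(g)$ are synonymous, and subscripts indicate what the constant may depend on.
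\end{remark}

\section{The dilation theorem}

\begin{theorem}\label{dilation}
For every $K\ge1$ there is a constant $C_K$ with the following property. Let $\theta\in\C$ be transcendental, let $x$ be a complex random variable with entropy $h>0$, and let $J\ge1$ be an integer. Put $\rho:=\max(2,J/h)$. Then there exist an integer
$$
1\le R\le C_K\,\rho\log\rho
$$
and exponents $j_1,\ldots,j_R\in\{0,\ldots,J-1\}$ such that, for independent copies $x_1,\ldots,x_R$ of $x$,
$$
H\big(\theta^{j_1}x_1+\cdots+\theta^{j_R}x_R\big)\ge KJ.
$$
\end{theorem}

When $x$ is uniform on a finite set $A$, we have $h=\log|A|$, and the conclusion implies that $|\theta^{j_1}A+\cdots+\theta^{j_R}A|\ge e^{KJ}$.

We will use one standard estimate. Among the laws on $\{0,1,2,\ldots\}$ with a given mean $m$, the geometric law has the largest entropy. Since $\log(1+u)\le\sqrt u$, any such variable $N$ satisfies
\begin{equation}\label{geometric}
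H(N)\le\log(1+m)+m\log(1+1/m)\le2\sqrt m.
\end{equation}

\begin{remark}
The order $\rho\log\rho$ is optimal. Let $x=\sum_{0\le k<J}\xi_k\theta^k$, where the $\xi_k\in\{0,1\}$ are independent with a small mean $p$. Then $h\asymp Jp\log(1/p)$, and so $\rho\log\rho\asymp1/p$. A sum of $R$ shifted copies is a polynomial in $\theta$ of degree less than $2J$. Its coefficients are nonnegative integers whose means add up to $RpJ$. By~\eqref{geometric} and concavity, its entropy is at most $4J\sqrt{Rp/2}$. This is less than $J$ unless $R\ge1/(8p)$.
\end{remark}

\subsection{Two inequalities for a single coefficient}
In this subsection, $Y_1,\ldots,Y_R$ are independent random variables with values in $\Q$. We put
$$
\Sigma:=\sum_rY_r,\qquad h_r:=H(Y_r),\qquad p_r:=1-\max_y\PP(Y_r=y),\qquad P:=\sum_rp_r,
$$
and we call $p_r$ the \emph{defect} of $Y_r$. The first lemma is a form of the Kolmogorov--Rogozin inequality, which we prove by Esseen's method~\cite{Esseen}.

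\begin{lemma}\label{dense}
We have $H(\Sigma)\ge\frac12\log(1+P)$.
\end{lemma}

\begin{proof}
We may assume that $P>0$ and, after scaling, that the $Y_r$ are integer valued. Let $Y_r'$ be an independent copy of $Y_r$, and set
$$
w_k:=\sum_r\PP(Y_r-Y_r'=k),\qquad W:=\sum_{k\ne0}w_k.
$$
Since $\PP(Y_r=Y'_r)\le1-p_r$, we have $W\ge P$. The function $\chi_r(t):=\EE\,e^{2\pi itY_r}$ satisfies
$$
|\chi_r(t)|\le\exp\Big(-\tfrac12\big(1-|\chi_r(t)|^2\big)\Big)=\exp\Big(-\EE\sin^2\big(\pi t(Y_r-Y_r')\big)\Big).
$$
By Fourier inversion and the convexity of the exponential, every atom of $\Sigma$ has mass at most
$$
\int_0^1\exp\Big(-\sum_{k\ne0}w_k\sin^2\pi kt\Big)\,dt
\le\sum_{k\ne0}\frac{w_k}{W}\int_0^1e^{-W\sin^2\pi kt}\,dt
\le\int_0^1\frac{dt}{1+W\sin^2\pi t}=\frac1{\sqrt{1+W}}.
$$
The entropy is at least minus the logarithm of the largest atom.
\end{proof}

The second lemma says that addition loses little information when the defects are small.

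\begin{lemma}\label{sparse}
We have $\displaystyle H(\Sigma)\ge\sum_rh_r-\sum_{r\ne r'}h_rp_{r'}-P(\log R+2)$, where the second sum is over ordered pairs.
\end{lemma}

\begin{proof}
Translate each $Y_r$ so that $0$ is a most likely value. Let $Y=(Y_1,\ldots,Y_R)$, let $B:=\{r:Y_r\ne0\}$, and let $N:=|B|$. Then $\EE N=P$, and
\begin{equation}\label{three}
\sum_rh_r-H(\Sigma)=H(Y\mid\Sigma)\le H(N\mid\Sigma)+H(B\mid N)+H(Y\mid B,\Sigma).
\end{equation}

For the first term, put $N':=\max(N-1,0)$. When $N'=0$, we have $N=0$ if $\Sigma=0$ and $N=1$ otherwise. So $N'$ and $\Sigma$ together determine $N$. As $\EE N'\le\EE\binom N2\le P^2/2$, inequality~\eqref{geometric} gives $H(N\mid\Sigma)\le H(N')\le2P$.

For the second term, there are at most $R^N$ possibilities for $B$ once $N$ is known. Hence $H(B\mid N)\le P\log R$.

For the third term, $B$ and $\Sigma$ determine $Y$ whenever $N\le1$. Let $h_r^*$ be the entropy of $Y_r$ conditioned on the event $Y_r\ne0$, with $h_r^*=0$ if $p_r=0$. Conditioning does not increase entropy, so $p_rh_r^*\le h_r$. By independence,
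$$
H(Y\mid B,\Sigma)\le\EE\Big[\mathbf 1_{N\ge2}\sum_{r\in B}h_r^*\Big]
=\sum_rp_rh_r^*\;\PP\big(Y_{r'}\ne0\text{ for some }r'\ne r\big)\le\sum_{r\ne r'}h_rp_{r'}.
$$
The lemma follows on inserting the three bounds in~\eqref{three}.
\end{proof}

\subsection{Laurent coefficients and random shifts}
Let $\theta$, $x$, $h$ and $J$ be as in Theorem~\ref{dilation}. Let $V$ be the $\Q(\theta)$-span of the values of $x$, and choose a basis $e_0,\ldots,e_{n-1}$. Since $\theta$ is transcendental, the assignment $\theta\mapsto t$ embeds $\Q(\theta)$ in the field $\Q(\!(t)\!)$ of formal Laurent series. This is the only use of transcendence.

For $k\in\Z$ and $0\le a<n$, let $c_{nk+a}(v)$ be the coefficient of $t^k$ in the $e_a$-coordinate of $v\in V$. The maps $c_i:V\to\Q$, for $i\in\Z$, are $\Q$-linear and separate the points of $V$. For each $v$ we have $c_i(v)=0$ for all sufficiently negative $i$, and
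$$
c_i(\theta^jv)=c_{i-nj}(v).
$$
Write $c_{<i}$ for the family $(c_{i'})_{i'<i}$. For a random variable $z$ with values in $V$, the chain rule reads
\begin{equation}\label{chain}
H(z)=\sum_{i\in\Z}H\big(c_i(z)\mid c_{<i}(z)\big).
\end{equation}
A conditional law in this sum can fail to be a point mass only if $i$ is the first index at which some two values of $z$ differ. So the sum is finite, as are all the sums over $i$ below.

Let $h^{(i)}$ and $p^{(i)}$ be the entropy and the defect of the conditional law of $c_i(x)$ given $c_{<i}(x)$. These are functions of $x$. We have $\sum_i\EE h^{(i)}=h$ by~\eqref{chain}, and we define
$$
D:=\sum_i\EE p^{(i)}.
$$
Thus $D$ is the expected number of mistakes made in guessing the coefficients of $x$ in order, if one always guesses a most likely value. It is positive because $h$ is.

Let $\Phi(R)$ be the average of $H(\theta^{j_1}x_1+\cdots+\theta^{j_R}x_R)$ over all $(j_1,\ldots,j_R)\in\{0,\ldots,J-1\}^R$.

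\begin{lemma}\label{twobounds}
For every $R\ge1$, with $u:=RD/J$, we have
\begin{align}
\Phi(R)&\ge Rh\Big(1-u-\frac{D(\log R+2)}h\Big),\label{first}\\
\Phi(R)&\ge\frac J2\cdot\frac u{1+u}\log(2+u).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Fix the exponents for the moment, and apply~\eqref{chain} to $z=\sum_r\theta^{j_r}x_r$. By linearity, $c_{<i}(z)$ is a function of
$$
G_i:=\big(c_{<i-nj_r}(x_r)\big)_{1\le r\le R}.
$$
Hence $H(z)\ge\sum_iH(c_i(z)\mid G_i)$. Given $G_i$, the coefficient $c_i(z)$ is the sum of the independent variables $c_{i-nj_r}(x_r)$. Their conditional entropies and defects are
$$
h_{r,i}:=h^{(i-nj_r)}(x_r),\qquad p_{r,i}:=p^{(i-nj_r)}(x_r).
$$

Now let the $j_r$ be uniform on $\{0,\ldots,J-1\}$, independent of one another and of the $x_r$. For each $i$, the $R$ pairs $(h_{r,i},p_{r,i})$ are then independent. For each $r$ we have
\begin{equation}\label{averages}
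\sum_i\EE h_{r,i}=h,\qquad\sum_i\EE p_{r,i}=D,\qquad
\EE p_{r,i}=\frac1J\sum_{j=0}^{J-1}\EE p^{(i-nj)}\le\frac DJ.
\end{equation}
Applying Lemma~\ref{sparse} to each conditional law and averaging, we obtain
\begin{align*}
\Phi(R)&\ge\sum_i\Big(\sum_r\EE h_{r,i}-\sum_{r\ne r'}\EE h_{r,i}\,\EE p_{r',i}-(\log R+2)\sum_r\EE p_{r,i}\Big)\\
&\ge Rh-R^2h\,\frac DJ-RD(\log R+2).
\end{align*}
This is~\eqref{first}.

For~\eqref{second}, put $P_i:=\sum_rp_{r,i}$. Then $\EE P_i\le u$ and $\sum_i\EE P_i=RD=uJ$, by~\eqref{averages}. The function
$$
g(y):=\frac{\log(1+y)}y=\int_0^1\frac{dt}{1+ty}
$$
is decreasing and convex on $[0,\infty)$. We use in turn the bound $p_{r,i}\le1$, the independence of $p_{r,i}$ and $P_i-p_{r,i}$, and Jensen's inequality:
$$
\EE\log(1+P_i)=\sum_r\EE\big[p_{r,i}\,g(P_i)\big]\ge\sum_r\EE p_{r,i}\cdot\EE\,g(1+P_i-p_{r,i})\ge g(1+u)\,\EE P_i.
$$
Lemma~\ref{dense} now gives $\Phi(R)\ge\frac12\sum_i\EE\log(1+P_i)\ge\frac12uJ\,g(1+u)$, which is~\eqref{second}.
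\end{proof}

\subsection{Proof of Theorem~\ref{dilation}}
It is enough to find an $R\ll_K\rho\log\rho$ with $\Phi(R)\ge KJ$. Put $R_1:=\lceil2K\rho\rceil$, so that $R_1h\ge2KJ$. If
$$
D\le\frac J{4R_1}\qquad\text{and}\qquad D\le\frac h{4(\log R_1+2)},
$$
then~\eqref{first} gives $\Phi(R_1)\ge R_1h/2\ge KJ$. Otherwise,
$$
J/D\le\max\big(4R_1,\ 4\rho(\log R_1+2)\big)\ll_K\rho\log\rho.
$$
In that case we take $R_2:=\lceil e^{4K}J/D\rceil$. Then $u\ge e^{4K}\ge1$, and~\eqref{second} gives $\Phi(R_2)\ge\frac J4\log(2+u)\ge KJ$. \qed

\section{Counting the orbits that stay near the integers}

\subsection{The gap principle}
This subsection and the next contain classical material (see~\cite{Pisot,Salem}). We include the short proofs in order to have the exact statements that we need.

\begin{lemma}\label{gap}
If $\theta>1$ and $0<\eta<1/(2(\theta+1))$, then $N_\theta(\eta,Y)\le4Y+1$ for all $Y>0$.
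\end{lemma}

\begin{proof}
The difference $y$ of two points of $E_\theta(\eta)$ lies in $E_\theta(2\eta)$. Suppose that $|y|\le1/2$, so that $|y|\le2\eta$. Then $|\theta y|\le2\eta\theta<1-2\eta$, and $\|\theta y\|\le2\eta$ forces $|\theta y|\le2\eta$. By induction the sequence $\theta^ny$ is bounded, and so $y=0$. Distinct points of $E_\theta(\eta)$ are therefore more than $1/2$ apart.
\end{proof}

\subsection{Algebraic bases}

\begin{lemma}\label{algebraic}
Let $\theta>1$ be a root of an irreducible polynomial $P\in\Z[t]$, let $F=\Q(\theta)$, and let $\delta<1/|P|_1$. Suppose that $x\in E_\theta(\delta)$ is nonzero. Then $\theta$ is a Pisot or Salem number, $x\in F$, $\Tr_{F/\Q}(x)\in\Z$, and $|\sigma(x)|\ll_\theta\delta$ for every embedding $\sigma\ne\id$ of $F$.
\end{lemma}

\begin{proof}
Let $P=\sum_{i=0}^db_it^i$, and write $x\theta^n=a_n+\epsilon_n$ with $a_n\in\Z$ and $|\epsilon_n|\le\delta$. The integer $\sum b_ia_{n+i}=-\sum b_i\epsilon_{n+i}$ has absolute value less than $1$, so it vanishes. Choose $y\in F$ with $\Tr(y\theta^n)=a_n$ for $0\le n<d$. The recurrence extends this equality to all $n\ge0$, whence
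$$
\epsilon_n=(x-y)\theta^n-\sum_{\sigma\ne\id}\sigma(y)\sigma(\theta)^n.
$$
By inverting a Vandermonde matrix, each of the $d$ terms on the right is a linear combination of $\epsilon_n,\ldots,\epsilon_{n+d-1}$ with coefficients depending only on $\theta$. So each term is $O_\theta(\delta)$, uniformly in $n$. It follows that $x=y$, that $|\sigma(x)|\ll_\theta\delta$, and that $|\sigma(\theta)|\le1$ for $\sigma\ne\id$.

Finally, the group $x\Z[\theta]$ pairs integrally with the basis $1,\theta,\ldots,\theta^{d-1}$ under the trace form. It is therefore finitely generated, and so $\theta$ is an algebraic integer.
\end{proof}

\subsection{Proof of Theorem~\ref{count}(a)}\label{proofa}
Implied constants in the rest of this section depend only on $\theta$. Note that $\log(1/\delta)>1$, and that $N_\theta(\delta,X)\le5X$ by Lemma~\ref{gap}. The assertion is therefore immediate for $\delta\gg1$. If $\theta$ is algebraic, Lemma~\ref{algebraic} gives $N_\theta(\delta,X)=1$ for the remaining values of $\delta$.

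Suppose then that $\theta$ is transcendental. As $N_\theta(\delta,X)$ increases with $X$, we may assume that $X$ exceeds a constant depending only on $\theta$. Let $A:=E_\theta(\delta)\cap[-X,X]$. We may also assume that $h:=\log|A|\ge\log2$. Apply Theorem~\ref{dilation} to a uniform element $x$ of $A$, with
$$
J:=\lceil\log X\rceil,\qquad K:=3+\log\theta.
$$
We obtain a sum $z=\sum_{r=1}^R\theta^{j_r}x_r$ with
\begin{equation}\label{lower}
H(z)\ge3J+J\log\theta,\qquad R\ll\rho\log\rho,\qquad\rho=\max(2,J/h)\le2J.
\end{equation}

By~\eqref{closure}, the values of $z$ lie in $E_\theta(R\delta)$, and they have absolute value at most $RX\theta^J$. If we had $R\delta<1/(2(\theta+1))$, Lemma~\ref{gap} would give
$$
H(z)\le\log(5RX\theta^J)\le J+J\log\theta+O(\log J).
$$
For large $X$ this contradicts~\eqref{lower}. Hence $\rho\log\rho\gg1/\delta$.

If $\rho=2$, this says that $\delta\gg1$, a case we have already treated. Otherwise
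$$
\frac Jh=\rho\gg\frac1{\delta\log(1/\delta)},
$$
so that $h\ll\delta\log(1/\delta)\log X$, as required. \qed

\subsection{Proof of Theorem~\ref{count}(b)}
Now only sums of two terms are known to obey the gap principle. We pass from two terms to $R$ terms by the inequality of Kaimanovich and Vershik~\cite{KV} (see also~\cite{GMT}): for independent random variables $U,V,W$ in an abelian group,
\begin{equation}\label{KV}
H(U+V+W)-H(U+V)\le H(V+W)-H(V).
\end{equation}

Keep the notation of \S~\ref{proofa}. We may assume that $h\ge\frac12\log X$. Then $\rho\le4$, and the number of terms in~\eqref{lower} is at most a constant $R_0=R_0(\theta)$. Put $\Delta:=\log(9X)-h\ge0$. For an integer $k\ge0$, the set $A+\theta^kA$ lies in $E_\theta(2\delta)$, and $2\delta<1/(2(\theta+1))$. Lemma~\ref{gap} shows that this set has at most $9X\theta^k$ elements. Thus
$$
H(x_1+\theta^kx_2)-h\le\Delta+k\log\theta.
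$$

Order the exponents so that $j_1\le\cdots\le j_R$. For $1\le r<R$, apply~\eqref{KV} with $U=\sum_{r'<r}\theta^{j_{r'}}x_{r'}$, $V=\theta^{j_r}x_r$ and $W=\theta^{j_{r+1}}x_{r+1}$. Summing over $r$ gives
$$
H(z)\le h+\sum_{r=1}^{R-1}\big(\Delta+(j_{r+1}-j_r)\log\theta\big)\le\log(9X)+R_0\Delta+J\log\theta.
$$
Comparison with~\eqref{lower} yields $R_0\Delta\ge2\log X-\log9$. Hence $|A|\ll X^{1-2/R_0}$, and the theorem holds with $c=\min(1/2,2/R_0)$. \qed

\section{Semigroups of real numbers}

\subsection{A uniform lower bound}

\begin{cor}\label{uniform}
Let $S\subset(1,\infty)$ be a multiplicative semigroup with $\alpha(S)>0$. Suppose that it contains a number which is neither Pisot nor Salem. Then there is a $\delta>0$ such that
$$
\limsup_{s\to\infty,\ s\in S}\|\lambda s\|\ge\delta\qquad\text{for every real }\lambda\ne0.
$$
Moreover, for every $\lambda\neq 0$, the numbers $\lambda s$ have infinitely many limit points in $\R/\Z$ as $s\to\infty$.
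\end{cor}

\begin{proof}
Let $\theta\in S$ be neither Pisot nor Salem. Choose $0<\delta<1/(2(\theta+1))$ with $C(\theta)\,\delta\log(1/\delta)<\alpha(S)$. If the upper limit were less than $\delta$, we would have $\lambda s_0S\subset E_\theta(\delta)$ for some large $s_0\in S$. Then
$$
\#\{s\in S:s\le X\}\le N_\theta(\delta,|\lambda|s_0X),
$$
which contradicts Theorem~\ref{count}(a).

Suppose next that there are only finitely many limit points $y_1,\ldots,y_k$. Dirichlet's theorem gives an integer $q\ge1$ with $\|qy_i\|<\delta$ for all $i$. The first assertion then fails for the multiplier $q\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Conditions (ii) and (iii) imply that $\|\lambda s\|\to0$, since $\lambda s=\Tr(\lambda s)-\sum_{\sigma\ne\id}\sigma(\lambda s)$.

Conversely, suppose that $\|\lambda s\|\to0$, and take any $\theta\in S$. It is algebraic by Corollary~\ref{uniform}. Let $F:=\Q(\theta)$. For every $\delta>0$, we have $\lambda s\in E_\theta(\delta)$ for all sufficiently large $s\in S$. By Lemma~\ref{algebraic}, $\theta$ is an algebraic integer, all large $s$ satisfy $\lambda s\in F$ and $\Tr(\lambda s)\in\Z$, and $\sigma(\lambda s)\to0$ for $\sigma\ne\id$.

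Taking $s=\theta^n$ shows that $\lambda\in F$ and that $|\sigma(\theta)|<1$. So $\theta$ is a Pisot number. Taking $s=s'\theta^n$ shows that every $s'\in S$ lies in $\Q(\theta)$. As $\theta\in S$ was arbitrary, all the elements of $S$ generate the same field. This proves (i), (ii) and (iii). \qed

\subsection{Multiplicative functions}
In the setting of K\'atai and Kov\'acs~\cite{KK} we obtain the following. It covers in particular every injective completely multiplicative function of polynomial growth.

\begin{cor}
Let $f$ be a real completely multiplicative function. Suppose that, for some $b,c>0$, we have $|f(n)|\le n^b$ for all $n$, and $f$ takes at least $N^c$ distinct values on $\{1,\ldots,N\}$ for infinitely many $N$. If $\|f(n)\|\to0$, then either $f(n)\to0$, or there is a number field $F$ such that every $|f(n)|$ is $0$, $1$, or a Pisot number generating $F$.
\end{cor}

\begin{proof}
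Suppose first that some $\theta:=|f(m)|$ exceeds $1$. For each $\delta>0$ we have $f(n)\in E_\theta(\delta)$ for all large $n$. Hence $N_\theta(\delta,N^b)\ge N^c-O_\delta(1)$ for infinitely many $N$, and Theorem~\ref{count}(a) shows that $\theta$ is algebraic. Lemma~\ref{algebraic}, applied as above, shows that $\theta$ is a Pisot number and that all values of $f$ lie in $\Q(\theta)$. This holds for every choice of $\theta$.

It remains in this case to exclude a value with $0<|f(n)|<1$. For each large $k$, there would be an $l\ge0$ with $1/(2\theta)<|f(n^km^l)|\le1/2$. This contradicts $\|f\|\to0$.

Suppose now that $|f|\le1$ and that $0<|f(m)|<1$ for some $m$. Then $|f(n)|$ cannot tend to $1$ along a subsequence, since $|f(mn)|$ would tend to $|f(m)|\notin\Z$. Hence $f(n)\to0$.
\end{proof}

\section{Generalization to semigroups of matrices}\label{matrices}

A finitely generated semigroup has \emph{exponential growth} if the set $B_k$ of products of at most $k$ generators satisfies $|B_k|\ge e^{ck}$, for some $c>0$ and all large $k$. By the theorems of Tits, Milnor and Wolf, this holds for every finitely generated linear group that is not virtually nilpotent.

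\begin{theorem}\label{matrix}
Let $\Gamma\subset\GL_d(\R)$ be a finitely generated semigroup of exponential growth which acts irreducibly on $\C^d$. Let $\phi$ be a nonzero real linear form on $M_d(\R)$. Suppose that, for every $\delta>0$, we have $\|\phi(\gamma)\|\le\delta$ for all but finitely many $\gamma\in\Gamma$.

If $\theta$ is an eigenvalue of an element $g\in\Gamma$ and $|\theta|>1$, then $\theta$ is an algebraic integer. Moreover, every conjugate of $\theta$ of modulus at least $1$ is an eigenvalue of $g$.
\end{theorem}

The condition on $\phi$ is satisfied, for instance, by the trace, when the generators have entries in the integers of a real number field and their other conjugates have operator norm less than $1$.

\subsection{The gap principle for recurrences}
Fix $g$ and $\theta$ as in the theorem. Let $Q\in\R[t]$ be the monic minimal polynomial of $g$, of degree $m\le d$, and put $\eta:=1/(2|Q|_1)<1/2$. Let $T$ be the shift on sequences, $(Tu)_n=u_{n+1}$. Let $U$ be the space of real sequences $(u_n)_{n\ge0}$ with $Q(T)u=0$. Define
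$$
Q_\theta(t):=\frac{Q(t)}{t-\theta},\qquad\ell(u):=\big(Q_\theta(T)u\big)_0\in\C.
$$
For $u\in U$, the sequence $Q_\theta(T)u$ is $(\ell(u)\theta^n)_{n\ge0}$. Hence $\ell(Tu)=\theta\ell(u)$, and $\ell(u)=0$ whenever $u$ is bounded.

\begin{lemma}\label{recurrence}\leavevmode
\begin{enumerate}
\item[(a)] Let $u\in U$. If $\|u_n\|\le\eta$ for all $n\ge n_0$ and $|u_n|\le\eta$ for $n_0\le n<n_0+m$, then $|u_n|\le\eta$ for all $n\ge n_0$.
\item[(b)] Let $Y\ge1$. On the set of $u\in U$ with $\sup_n\|u_n\|\le\eta/2$ and $|u_0|,\ldots,|u_{m-1}|\le Y$, the form $\ell$ takes $O_g(Y^m)$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ consecutive terms have absolute value at most $\eta$, the recurrence shows that the next has absolute value less than $1/2$. That absolute value is then its distance to $\Z$. This proves~(a) by induction.

For~(b), cover $[-Y,Y]^m$ by $O_g(Y^m)$ cubes of side $\eta$. If two of the sequences have their initial terms in the same cube, their difference is bounded by~(a). So $\ell$ takes the same value on both.
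\end{proof}

\subsection{Proof of Theorem~\ref{matrix}}

\subsubsection{Many values of $\ell$}
Extend $\phi$ linearly to $M_d(\C)$, and put $w:=Q_\theta(g)\ne0$. By Burnside's theorem, $\Gamma$ spans $M_d(\C)$. We claim that the linear forms
$$
\psi(M)=\phi(\beta_1M\beta_2w\beta_3),\qquad\beta_1,\beta_2,\beta_3\in\Gamma,
$$
span the dual of $M_d(\C)$. Indeed, for $M\ne0$ the matrices $\beta_1M\beta_2w\beta_3$ span a nonzero two-sided ideal. That ideal is all of $M_d(\C)$, so $\phi$ does not vanish on it.

Fix $d^2$ of these forms making up a basis. For each large $k$, one of them takes at least $e^{ck/d^2}$ values on $B_k$. Call it $\psi$. For $\gamma\in B_k$, define $u^\gamma\in U$ by
$$
u^\gamma_n:=\phi(\beta_1\gamma\beta_2g^n\beta_3).
$$
Then $\ell(u^\gamma)=\psi(\gamma)$, and $|u^\gamma_n|\le e^{b(k+n)}$ for a constant $b>0$ independent of $k$ and $n$.

Given $\delta>0$, call $\gamma\in B_k$ \emph{bad} if $\|u_n^\gamma\|>\delta$ for some $n\ge0$. In that case $\beta_1\gamma\beta_2g^n\beta_3$ lies in a finite set depending on $\delta$. The entries of $\gamma^{-1}$ are $e^{O(k)}$, and $g^n$ has the eigenvalue $\theta^n$. It follows that $n\ll_\delta k$. Since $\gamma$ is determined by $n$ and by the element of the finite set, there are $O_\delta(k)$ bad elements. Hence the set
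$$
A_k:=\{\ell(u^\gamma):\gamma\in B_k\text{ is not bad}\}
$$
satisfies $\log|A_k|\ge ck/(2d^2)$, once $k$ is large enough in terms of $\delta$.

\subsubsection{Algebraicity}
Suppose that $\theta$ is transcendental. Put
$$
K:=2bm+1,\qquad\rho_0:=\max(2,2d^2/c),\qquad R_0:=C_K\rho_0\log\rho_0,\qquad\delta:=\frac{\eta}{2R_0}.
$$
For large $k$, apply Theorem~\ref{dilation} to a uniform element of $A_k$, with $J=k$. We obtain $R\le R_0$ and $0\le j_1,\ldots,j_R<k$ such that
$$
|\theta^{j_1}A_k+\cdots+\theta^{j_R}A_k|\ge e^{Kk}.
$$
Every element of this sumset has the form $\ell(u)$, where $u=\sum_rT^{j_r}u^{\gamma_r}$ and no $\gamma_r$ is bad. Such a sequence has $\sup_n\|u_n\|\le R\delta\le\eta/2$, and its first $m$ terms are $O(e^{2bk})$. By Lemma~\ref{recurrence}(b), the sumset has $O(e^{2bmk})$ elements. This is a contradiction for large $k$. Thus every eigenvalue of $g$ outside the closed unit disc is algebraic.

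\subsubsection{Integrality and the conjugates}
Fix one of the sequences $u=u^\gamma$ with $\ell(u)\ne0$. Since $g$ has infinite order, $\|u_n\|\to0$. By the previous step, there is a nonzero $P\in\Z[t]$ vanishing to order at least $d$ at each eigenvalue of $g$ outside the closed unit disc. The sequence $v:=P(T)u\in U$ satisfies $v_n=O(n^d)$ and $\|v_n\|\to0$.

Let $e:=d^2+1$, and let $n$ be large. Consider the $\binom ne$ polynomials $M=t^{k_1}+\cdots+t^{k_e}$ with $0\le k_1<\cdots<k_e<n$. The vectors $\big((M(T)v)_{n+i}\big)_{0\le i<m}$ lie in $O(n^{d^2})$ cubes of side $\eta$, so two of them share a cube. The difference $P_1$ of the two corresponding polynomials is nonzero and has $|P_1|_1\le2e$. For $n$ large, Lemma~\ref{recurrence}(a) therefore applies to $P_1(T)v$ with $n_0=n$. This sequence is eventually at most $\eta$ in absolute value, and it tends to zero modulo one. Hence it tends to zero.

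Let $a_n$ be an integer nearest to $u_n$. Then $(P_1P)(T)a$ is a sequence of integers tending to zero, so it eventually vanishes. A tail of $a$ is thus a linear recurrent sequence of integers. By Fatou's lemma~\cite[Chapter~I]{Salem}, the monic minimal polynomial $P_2$ of such a sequence has integer coefficients.

For large $n$, the difference $a_n-u_n$ is an exponential polynomial in $n$. As it tends to zero, all its bases have modulus less than $1$. So the roots of $P_2$ of modulus at least $1$ are exactly the bases of modulus at least $1$ that occur in $u$. These are eigenvalues of $g$, and they include $\theta$ because $\ell(u)\ne0$. Therefore $\theta$ is an algebraic integer. Its conjugates are roots of $P_2$, and the theorem follows. \qed

\subsection{What remains open}

\subsubsection{The cyclic case}
Let $S\subset(1,\infty)$ be any semigroup containing a transcendental $\theta$, let $\lambda\ne0$, and put $\delta(X):=\sup_{s\in S,\,s\ge X}\|\lambda s\|$. Take $s_0$ in the proof of Corollary~\ref{uniform} to be a power of $\theta$ between $X$ and $\theta X$. For large $X$ with $\delta(X)<1/(2(\theta+1))$, this gives
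$$
\delta(X)\log\frac1{\delta(X)}\gg_{\theta}\frac{\log\#\{s\in S:s\le X\}}{\log X}.
$$
For a cyclic semigroup we get only $\delta(\theta^n)\gg1/n$, which is weaker than the classical criteria. Our method therefore does not improve on what is known for a single orbit. The following question lies between Theorem~\ref{count} and the expectation that $E_\theta(\delta)=\{0\}$ for small $\delta$.

\begin{question}
Given a transcendental $\theta>1$, is there a fixed $\delta>0$ for which $N_\theta(\delta,X)=X^{o(1)}$?
\end{question}

\subsubsection{Density}
Corollary~\ref{uniform} produces infinitely many limit points modulo one, but the inclusion~\eqref{closure} carries information only when the orbits are confined to short arcs.

\begin{question}
Under the hypotheses of Corollary~\ref{uniform}, is $\lambda S$ dense modulo one for every $\lambda\ne0$?
\end{question}

\begin{thebibliography}{BDG$^+$92}

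\bibitem[BDG$^+$92]{Bertin}
M.-J. Bertin, A. Decomps-Guilloux, M. Grandet-Hugot, M. Pathiaux-Delefosse, and J.-P. Schreiber, \emph{Pisot and Salem numbers}, Birkh\"auser, Basel, 1992.

\bibitem[Bug12]{Bugeaud}
Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics, vol.~193, Cambridge University Press, 2012.

\bibitem[CL23]{CL}
D. Conlon and J. Lim, \emph{Sums of transcendental dilates}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2400--2406.

\bibitem[CYZ26]{CYZ}
Z. Chen, Z. Ye, and W. Zheng, \emph{Distribution modulo one of linear recurrent sequences}, 2026, arXiv:2604.14036.

\bibitem[Ess66]{Esseen}
C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{5} (1966), 210--216.

\bibitem[Fla92]{Flatto}
L. Flatto, \emph{$Z$-numbers and $\beta$-transformations}, Symbolic dynamics and its applications, Contemp. Math., vol.~135, Amer. Math. Soc., 1992, pp.~181--201.

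\bibitem[GMT25]{GMT}
B. Green, F. Manners, and T. Tao, \emph{Sumsets and entropy revisited}, Random Structures Algorithms \textbf{66} (2025).

\bibitem[Har19]{Hardy}
G. H. Hardy, \emph{A problem of Diophantine approximation}, J. Indian Math. Soc. \textbf{11} (1919), 162--166.

\bibitem[Hoc14]{Hochman}
M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem[KK85]{KK}
I. K\'atai and B. Kov\'acs, \emph{Multiplicative functions with nearly integer values}, Acta Sci. Math. (Szeged) \textbf{48} (1985), 221--225.

\bibitem[K\L06]{KL}
S. Konyagin and I. \L aba, \emph{Distance sets of well-distributed planar sets for polygonal norms}, Israel J. Math. \textbf{152} (2006), 157--179.

\bibitem[KV83]{KV}
V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

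\bibitem[Mah68]{Mahler}
K. Mahler, \emph{An unsolved problem on the powers of $3/2$}, J. Austral. Math. Soc. \textbf{8} (1968), 313--321.

\bibitem[Mey72]{Meyer}
Y. Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, Amsterdam, 1972.

\bibitem[Ngu26]{Nguyen}
K. D. Nguyen, \emph{Algebraic numbers and Fourier analysis: Salem's third problem}, 2026, arXiv:2604.18875.

\bibitem[Pis38]{Pisot}
C. Pisot, \emph{La r\'epartition modulo $1$ et les nombres alg\'ebriques}, Ann. Scuola Norm. Sup. Pisa (2) \textbf{7} (1938), 205--248.

\bibitem[PZ21]{PZ}
D. P\'alv\"olgyi and D. Zhelezov, \emph{Query complexity and the polynomial Freiman--Ruzsa conjecture}, Adv. Math. \textbf{392} (2021), 108043.

\bibitem[Sal63]{Salem}
R. Salem, \emph{Algebraic numbers and Fourier analysis}, D. C. Heath, Boston, 1963.

\bibitem[Thu12]{Thue}
A. Thue, \emph{\"Uber eine Eigenschaft, die keine transcendente Gr\"osse haben kann}, Kra. Vidensk. Selsk. Skrifter I, Mat.-Nat. Kl. (1912), no.~20.

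\bibitem[Tij72]{Tijdeman}
R. Tijdeman, \emph{Note on Mahler's $\frac32$-problem}, K. Norske Vidensk. Selsk. Skr. \textbf{16} (1972), 1--4.

\bibitem[Vij41]{Vij}
T. Vijayaraghavan, \emph{On the fractional parts of the powers of a number. II}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 349--357.

\end{thebibliography}

\end{document}
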